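\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title{A Short Proof of the Optimality of\\ Alpha-NML Predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondaschi and Gastpar showed that the $\alpha$-NML predictor with a capacity-achieving prior minimizes the maximal R\'{e}nyi divergence from a class of sources, and that the minimum equals the maximal Sibson mutual information. We give a self-contained proof for arbitrary alphabets and every real $\alpha\geq1$. For $\alpha>1$, it consists of one application of H\"{o}lder's inequality and one of Fatou's lemma. The same argument shows that $\alpha$-NML predictors approach the minimax regret even when no optimal prior exists. We also give a short proof of the other central result on these predictors, their asymptotic worst-case regret for discrete memoryless sources (DMS), based on Stirling's formula and the law of large numbers.
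\end{abstract}

\begin{IEEEkeywords}
Universal prediction, Normalized Maximum Likelihood, R\'{e}nyi divergence, Sibson's mutual information, redundancy-capacity theorem.
\end{IEEEkeywords}

\section{Introduction}
A universal predictor must assign probabilities to sequences $x\in\mathcal{X}^n$ knowing only that their source lies in a class $\mathcal{P}=\{p_\theta:\theta\in\Theta\}$. Under logarithmic loss, the price of using a predictor $q$ in place of the source $p_\theta$ is the regret $\log(p_\theta(x)/q(x))$. One may be interested in its mean, in its largest value, or in an exponential average between the two. These criteria are all expressed by the \emph{$\alpha$-regret}
\begin{equation}
R_\alpha(q)\triangleq\sup_{\theta\in\Theta}D_\alpha(p_\theta\|q),
\end{equation}
where $D_\alpha$ is the R\'{e}nyi divergence. The order $\alpha=1$ gives the average regret, and $\alpha\to\infty$ gives the worst-case regret $R_{\max}(q)\triangleq\sup_{\theta,x}\log(p_\theta(x)/q(x))$.

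For a real $\alpha\geq1$ and a prior $w$ on $\Theta$, let
\begin{equation}
\label{GZ}
g_w(x)\triangleq\left\{\int_\Theta p_\theta^\alpha(x)\,dw(\theta)\right\}^{1/\alpha},\quad
Z_w\triangleq\int g_w .
\end{equation}
The \emph{$\alpha$-NML predictor} of Bondaschi and Gastpar \cite{bg} is $\hat p_w\triangleq g_w/Z_w$, defined whenever $Z_w<\infty$. Their main theorem \cite[Thm.~1]{bg} says that $\hat p_w$ minimizes the $\alpha$-regret if $w$ maximizes Sibson's mutual information.

\subsection{Contributions}
We prove this theorem at full strength, directly from the definitions. Its substance is the upper bound on the regret. To obtain it, we add a mass $t$ to the optimal prior at a point $\theta$, and we renormalize neither the prior nor the predictor. Then $g_w$ increases at every point, while optimality limits the increase of its integral to $tZ_w/\alpha$. Fatou's lemma turns these two facts into the desired bound. No minimax theorem, differentiation under the integral sign, or property of $D_\alpha$ is needed, and the set where the predictor vanishes requires no separate treatment.

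We add two results, neither of which is used in that proof. First, since the argument only ever adds mass, it applies to any prior that cannot be improved much by adding mass. When the capacity is finite such priors always exist, and they yield nearly minimax $\alpha$-NML predictors. Second, we rederive the asymptotic worst-case regret of $\alpha$-NML for DMS \cite[Thm.~5]{bg} by writing the normalizing constant as the expectation of a bounded random variable that tends to one.

\subsection{Related work}
Testing an optimal prior against a point mass is Gallager's idea for $\alpha=1$ \cite{gallager}, and we keep it. The proof in \cite{bg} argues by contradiction and differentiates Sibson's information along a segment of priors. On infinite alphabets this exchange of derivative and integral needs a justification, since the integrability of the derivative is part of the claim. That proof also quotes the case $\alpha=1$ from \cite{gallager} and the minimax value from \cite{yagli}. A conditional version for discrete alphabets \cite{bg2} obtains the lower bound directly and keeps the differentiation. A later treatment for finite alphabets is in \cite{bg3}.

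Broader results also contain the theorem. Csisz\'{a}r \cite{csiszar} proved that R\'{e}nyi capacity equals R\'{e}nyi radius for finite classes on finite alphabets. Nakibo\u{g}lu \cite{nakiboglu}, extending Kemperman's theorem for $\alpha=1$ \cite{kemperman}, proved this in general, together with the existence of a unique minimax distribution. Cai and Verd\'{u} \cite{cai} established a saddle point for the conditional R\'{e}nyi divergence. We use none of these results.

The tools below have precedents. The lower bound is the standard H\"{o}lder proof of Sibson's variational formula \cite{sibson}, and our treatment of $\alpha=1$ is the classical one (cf.\ \cite{kemperman}). Adding one term under an $\ell^\alpha$ norm and letting its weight tend to zero is a step in proofs of Maurey's factorization theorem in Banach space theory; see \cite{maurey,pisier} and \cite[Sec.~7.1]{albiac}. What we contribute is the observation that this step alone gives the upper bound for $\alpha$-NML. The selection scheme in Appendix~\ref{ProofNear} is a monotone version of the one behind Ekeland's variational principle \cite{ekeland}.

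For DMS, the proof in \cite{bg} relies on the asymptotics of the minimax R\'{e}nyi redundancy in \cite{yagli}, a digamma inequality, and an induction on the alphabet size. Ours needs none of the three. It builds on the classical comparison of the Krichevsky-Trofimov (KT) predictor with the maximum likelihood through Stirling's formula \cite{kt,xie}.

\subsection{Overview}
Section~\ref{Optimality} proves the main theorem and then states its extension to classes without an optimal prior. Section~\ref{DMS} deals with memoryless sources. The appendices prove the extension and a lemma on the Gamma function.

\subsection{Notation}
Logarithms are natural. The $p_\theta(x)$ are probability densities with respect to a $\sigma$-finite measure on $\mathcal{X}^n$, jointly measurable in $(\theta,x)$. Integrals with no indicated domain are taken with respect to this measure. A predictor is any probability distribution on $\mathcal{X}^n$. Its singular part does not affect its divergence from $p_\theta$, so we represent it by the density $q$ of its absolutely continuous part, with $\int q\leq1$.

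For $\alpha>1$, the R\'{e}nyi divergence and Sibson's mutual information between the parameter and the sequence are
\begin{align}
D_\alpha(p\|q)&\triangleq\frac{1}{\alpha-1}\log\int p^\alpha q^{1-\alpha},\\
I_\alpha(w)&\triangleq\frac{\alpha}{\alpha-1}\log Z_w .
\end{align}
For $\alpha=1$, they are $D(p\|q)\triangleq\int p\log(p/q)$ and $I_1(w)\triangleq\int_\Theta D(p_\theta\|g_w)\,dw(\theta)$. The integrands of both divergences are $0$ where $p=0$ and $+\infty$ where $p>0=q$. Jensen's inequality gives $Z_w\geq1$. The capacity is $C_\alpha\triangleq\sup_w I_\alpha(w)$, and $\delta_\theta$ is the unit mass at $\theta$.

\section{Optimality of $\alpha$-NML}
\label{Optimality}
\subsection{The main theorem}
The following is \cite[Thm.~1]{bg}.

\begin{thm}
\label{Main}
Let $\mathcal{X}$ be any alphabet, let $\alpha\geq1$, and let $w^*$ be a prior with $I_\alpha(w^*)=C_\alpha$. Then
\begin{equation}
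\min_q R_\alpha(q)=I_\alpha(w^*),
\end{equation}
and the $\alpha$-NML predictor $\hat p_{w^*}$ attains the minimum.\footnote{If $C_\alpha=\infty$, the lower bound in the proof shows that every predictor has infinite regret. Nothing else is then left to prove, and for $\alpha>1$ the predictor $\hat p_{w^*}$ is undefined. In the upper bound we therefore take $C_\alpha<\infty$.}
\end{thm}
\begin{IEEEproof}
Let $\alpha>1$. For any prior $w$ and any predictor $q$ with finite regret,
\begin{equation}
\label{Lower}
Z_w^\alpha\leq\int g_w^\alpha q^{1-\alpha}
=\int_\Theta\!\int p_\theta^\alpha q^{1-\alpha}\,dw(\theta)
\leq e^{(\alpha-1)R_\alpha(q)},
\end{equation}
where the first step is H\"{o}lder's inequality for $g_w=(g_w^\alpha q^{1-\alpha})^{1/\alpha}q^{1-1/\alpha}$. Hence $R_\alpha(q)\geq C_\alpha$.

For the upper bound, fix $\theta$ and write $p=p_\theta$, $g=g_{w^*}$ and $Z=Z_{w^*}$. For $t>0$, the prior $w_t=(w^*+t\delta_\theta)/(1+t)$ satisfies $Z_{w_t}\leq Z$, that is,
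\begin{equation}
\label{Add}
\int(g^\alpha+tp^\alpha)^{1/\alpha}\leq(1+t)^{1/\alpha}Z\leq Z+\frac{t}{\alpha}Z .
\end{equation}
The quotient below is nonnegative and tends almost everywhere to $p^\alpha g^{1-\alpha}$, including where $g=0$. So Fatou's lemma and \eqref{Add} give
\begin{equation}
\label{Fatou}
\int p^\alpha g^{1-\alpha}\leq\liminf_{t\downarrow0}\int\frac{(g^\alpha+tp^\alpha)^{1/\alpha}-g}{t/\alpha}\leq Z .
\end{equation}
Multiplied by $Z^{\alpha-1}$, this reads $D_\alpha(p\|g/Z)\leq C_\alpha$, which completes the proof for $\alpha>1$.

For $\alpha=1$, splitting $\log\frac{p_\theta}{q}=\log\frac{p_\theta}{g_w}+\log\frac{g_w}{q}$ gives
\begin{equation}
\label{LowerOne}
\int_\Theta D(p_\theta\|q)\,dw(\theta)=I_1(w)+D(g_w\|q)\geq I_1(w),
\end{equation}
so $R_1(q)\geq C_1$. With $p$, $g$ and $w_t$ as above, let $q_t=g_{w_t}=(g+tp)/(1+t)$. By \eqref{LowerOne},
\begin{align}
(1+t)I_1(w_t)&=\int_\Theta D(p_\phi\|q_t)\,dw^*(\phi)+tD(p\|q_t)\notag\\
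&\geq I_1(w^*)+tD(p\|q_t).\label{AddOne}
\end{align}
Since $I_1(w_t)\leq I_1(w^*)=C_1$, it follows that $D(p\|q_t)\leq C_1$. Finally, $p\log(p/q_t)\geq p-q_t\geq-g$, so Fatou's lemma gives $D(p\|g)\leq C_1$ as $t\downarrow0$.
\end{IEEEproof}

\subsection{Classes without an optimal prior}
Optimality of $w^*$ served only to limit the gain from adding mass. A slightly weaker limit can always be reached by adding mass for as long as this is profitable. This leads to the following extension.

\begin{thm}
\label{Near}
Let $\alpha\geq1$ and $C_\alpha<c<\infty$. Then there is a prior $w$ with $R_\alpha(\hat p_w)\leq c$.
\end{thm}
\begin{IEEEproof}
The prior is constructed in Appendix~\ref{ProofNear}.
\end{IEEEproof}

The lower bounds \eqref{Lower} and \eqref{LowerOne} hold for every prior. Theorem~\ref{Near} therefore recovers the identity $\inf_qR_\alpha(q)=C_\alpha$ of \cite{csiszar,yagli,nakiboglu} in our setting without a compactness argument. It also shows that the infimum may be restricted to $\alpha$-NML predictors.

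\section{Worst-case regret for DMS}
\label{DMS}
Let now $\mathcal{X}=\{1,\dots,m\}$ and $p_\theta(x)=\prod_i\theta_i^{n_i}$, where $\theta$ ranges over the probability simplex and $n_i$ counts the occurrences of $i$ in $x$. With the convention $0^0=1$, the maximum likelihood is $M(x)=\prod_i(n_i/n)^{n_i}$. We take $w$ to be the Dirichlet$(\frac12,\dots,\frac12)$ prior and write $\hat p_\alpha$ for the corresponding $\alpha$-NML, so that $\hat p_1$ is the KT predictor.

\subsection{Comparison with the KT predictor}
The comparison rests on the ratio of the Gamma function to its Stirling approximation. Its monotonicity is a classical fact, which we prove for completeness.

\begin{lem}
\label{Gamma}
The function $h(s)\triangleq\Gamma(s+\frac12)\,e^s/(\sqrt{2\pi}\,s^s)$ increases on $[0,\infty)$ from $h(0)=2^{-1/2}$ to the limit $1$.
\end{lem}
\begin{IEEEproof}
The argument is given in Appendix~\ref{ProofGamma}.
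\end{IEEEproof}

Let $H_\alpha(x)\triangleq\prod_ih(\alpha n_i)^{1/\alpha}$. The Dirichlet integral and the definition of $h$ give
\begin{equation}
g_w^\alpha=\frac{\Gamma(\frac m2)}{\pi^{m/2}}\,\frac{\prod_i\Gamma(\alpha n_i+\frac12)}{\Gamma(\alpha n+\frac m2)}=\kappa(\alpha n)\,(MH_\alpha)^\alpha,
\end{equation}
where $\kappa(s)\triangleq2^{m/2}\,\Gamma(\frac m2)\,(s/e)^s/\Gamma(s+\frac m2)$. Thus $\hat p_\alpha$ is proportional to $MH_\alpha$, and $\hat p_1=\kappa(n)MH_1$. Normalizing, we obtain
\begin{equation}
\label{Tilt}
\hat p_\alpha=\frac{\kappa(n)\,MH_\alpha}{\mathbb{E}[H_\alpha/H_1]},
\end{equation}
where the expectation is under $\hat p_1$.

\subsection{Asymptotic regret}
We can now read off \cite[Thm.~5]{bg}.

\begin{thm}
For fixed $m$ and $\alpha\geq1$, as $n\to\infty$,
\begin{multline}
\label{Asym}
R_{\max}(\hat p_\alpha)=\frac{m-1}{2}\log\frac n2+\frac12\log\pi-\log\Gamma\left(\frac m2\right)\\
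+\frac{m-1}{2\alpha}\log2+o(1).
\end{multline}
\end{thm}
\begin{IEEEproof}
Since $R_{\max}(\hat p_\alpha)=\max_x\log(M/\hat p_\alpha)$, Equation \eqref{Tilt} gives
\begin{equation}
R_{\max}(\hat p_\alpha)=-\log\kappa(n)+\log\mathbb{E}\!\left[\frac{H_\alpha}{H_1}\right]-\log\min_xH_\alpha .
\end{equation}
By Stirling's formula, $\Gamma(n+\frac m2)\sim\sqrt{2\pi}\,n^{(m-1)/2}(n/e)^n$. So $-\log\kappa(n)$ equals the first three terms of \eqref{Asym}, up to $o(1)$.

To evaluate the expectation, draw $\theta$ from $w$, and then draw an infinite i.i.d.\ sequence with law $\theta$. Its first $n$ symbols have law $\hat p_1$. Almost surely every $\theta_i$ is positive, so every $n_i$ tends to infinity and $H_\alpha/H_1\to1$. Lemma~\ref{Gamma} gives $H_\alpha/H_1\leq2^{m/2}$, so the expectation tends to $1$ by bounded convergence.

Finally, every sequence has a count of at least $n/m$, and a constant sequence has $m-1$ zero counts. By Lemma~\ref{Gamma},
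\begin{equation}
2^{-\frac{m-1}{2}}h(\alpha n/m)\leq\min_xH_\alpha^\alpha\leq2^{-\frac{m-1}{2}}h(\alpha n),
\end{equation}
and therefore $-\log\min_xH_\alpha\to\frac{m-1}{2\alpha}\log2$.
\end{IEEEproof}

\section{Conclusion}
Both central results on $\alpha$-NML become short once normalization is postponed. For optimality, the numerator of the predictor is monotone in the unnormalized prior, so Fatou's lemma is the only limit theorem required. For memoryless sources, the numerator is proportional to the KT predictor times a bounded factor that tends to one, so the normalizing sum is handled by bounded convergence.

\appendices

\section{Proof of Theorem \ref{Near}}
\label{ProofNear}
Let $v$ denote a nonzero finite measure on $\Theta$, with total mass $|v|$, and extend \eqref{GZ} to such measures. For $\alpha>1$, put $K(v)=Z_v^\alpha$ and $\lambda=e^{(\alpha-1)c}$. For $\alpha=1$, put $K(v)=|v|\,I_1(v/|v|)$ and $\lambda=c$; by \eqref{LowerOne}, this $K(v)$ equals $\min_q\int_\Theta D(p_\theta\|q)\,dv(\theta)$. In both cases $K$ is nonnegative, nondecreasing in $v$, and homogeneous of degree one. Since $c>C_\alpha$, there is $\varepsilon>0$ such that, for all $v$,
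\begin{equation}
\label{Penalty}
L(v)\triangleq K(v)-\lambda|v|\leq-\varepsilon|v| .
\end{equation}

Start from any prior $v_1$, and choose successively $v_{k+1}\geq v_k$ with
\begin{equation}
L(v_{k+1})\geq\sup_{u\geq v_k}L(u)-2^{-k}.
\end{equation}
Then $L(v_k)\geq L(v_1)-1$ for all $k$, so the masses $|v_k|$ are bounded by \eqref{Penalty}. Hence $v_k$ increases setwise to a finite measure $v$. Every finite measure $u\geq v$ is a candidate at every step, so
\begin{equation}
L(u)\leq L(v_{k+1})+2^{-k}\leq K(v)-\lambda|v_{k+1}|+2^{-k}.
\end{equation}
Letting $k\to\infty$ gives $L(u)\leq L(v)$. Take $u=v+t|v|\delta_\theta$ and divide by $|v|$. For the prior $w=v/|v|$, we obtain
\begin{equation}
\label{Saturated}
K(w+t\delta_\theta)\leq K(w)+\lambda t\qquad(\theta\in\Theta,\ t>0).
\end{equation}

We now repeat the upper bound of Theorem~\ref{Main} with $w$ in place of $w^*$. For $\alpha>1$, Equation \eqref{Saturated} bounds the integral in \eqref{Add} by
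\begin{equation}
(Z^\alpha+\lambda t)^{1/\alpha}\leq Z+\frac t\alpha\,\lambda Z^{1-\alpha}.
\end{equation}
So \eqref{Fatou} becomes $\int p^\alpha g^{1-\alpha}\leq\lambda Z^{1-\alpha}$, which is $D_\alpha(p\|\hat p_w)\leq c$. For $\alpha=1$, Equations \eqref{AddOne} and \eqref{Saturated} give $D(p\|q_t)\leq c$, and Fatou's lemma gives $D(p\|\hat p_w)\leq c$ as before.

\section{Proof of Lemma \ref{Gamma}}
\label{ProofGamma}
The value at $0$ follows from $\Gamma(\frac12)=\sqrt\pi$, and the limit from Stirling's formula. The recurrence $\Gamma(z+1)=z\Gamma(z)$ gives
\begin{align}
\Delta(s)\triangleq\log\frac{h(s+1)}{h(s)}&=\log\left(s+\tfrac12\right)-\int_s^{s+1}\log u\,du\notag\\
&=-\int_0^{1/2}\log\left(1-\frac{y^2}{(s+\frac12)^2}\right)dy,
\end{align}
which is decreasing in $s\geq0$. By telescoping, $\log h(s)=-\sum_{j\geq0}\Delta(s+j)$, so $h$ is increasing.

\end{document}
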